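# A short proof that every subgroup growth type between $n^{\log n}$ and $e^n$ occurs for pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnea and Schlage-Puchta proved that every function between $n^{(\log n)^2}$ and $e^n$ is the subgroup growth type of a pro-$p$ group. We give a short proof, based on the observation that a central extension by a group of order $p$ at most squares the number of subgroups of bounded index, up to a factor $p$. The proof works down to $n^{\log n}$, and so also settles the range they left open.

## 1. Introduction

Fix a prime $p$ and write $\log=\log_p$. A *$p$-group* is a group in which every element has $p$-power order. Let $s_n(H)$ be the number of subgroups of $H$ of index at most $n$ (open subgroups, if $H$ is pro-$p$). As in [BS, LS], $H$ has *subgroup growth type* $F$ if there are $\lambda,\mu>0$ such that
$$s_n(H)\le F(n)^\lambda\ \text{ for all } n,\qquad s_n(H)\ge F(n)^\mu\ \text{ for infinitely many } n.$$

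**Previous results.** Finitely generated pro-$p$ groups have at most exponential subgroup growth. Shalev [Sh] proved that for these groups there is a gap between polynomial growth and type $n^{\log n}$. Segal and Shalev [SS] realised the types $2^{n^{1/d}}$, and Klopsch realised the types $2^{n^{(d-1)/d}}$ (see [LS, Chapter 9]). Lubotzky and Segal [LS, Open Problems] asked which other types occur and whether there are further gaps.

The best previous answer is due to Barnea and Schlage-Puchta [BS, Theorem 5]:

> If $f:\mathbb N\to\mathbb N$ satisfies $f(m)\ge m^3$ and $f(m)/p^m\to0$, then there is a residually finite $p$-group which, together with its pro-$p$ completion, has subgroup growth type $e^{f(\log n)}$.

They asked what happens between $n^{\log n}$ and $n^{(\log n)^2}$ [BS, Problem 4]. I know of no other proof of their theorem and no earlier answer to this question. We prove the following.

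**Theorem A.** *Let $F:\mathbb N\to[1,\infty)$ be any function such that, for some constants $\gamma,\gamma'>0$,*
$$n^{\gamma\log n}\le F(n)\le e^{\gamma' n}\qquad\text{for all }n\ge p.$$
*Then there is a $3$-generator residually finite $p$-group $H$ such that $H$ and its pro-$p$ completion have subgroup growth type $F$.*

Taking $F(n)=e^{f(\lfloor\log n\rfloor)}$ for $n\ge p$ gives the theorem of Barnea and Schlage-Puchta, with $m^3$ weakened to $m^2$. For this $F$, both $F(n)$ and $s_n(H)$ depend only on $\lfloor \log n\rfloor$, so the lower bound holds at infinitely many powers of $p$. Theorem A shows that there is no gap above Shalev's.

**What is new.** The proof in [BS] uses permutational wreath products. It relates their subgroups to orbit growth through generator bounds for modules, bounds the orbit growth on the boundary of a tree, and then constructs coloured subtrees with prescribed orbit growth. None of these steps is needed here.

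We use instead a general interpolation principle (Proposition 2), which works directly with the numbers $s_n$. It requires a slowly growing quotient $\Gamma/M$ of a finitely generated $p$-group $\Gamma$, such that the growth is fast whenever only finitely many of the relations in $M$ are imposed. The Grigorchuk and Gupta–Sidki groups are such quotients. The structure of the intermediate groups is never analysed, and this is why the factor $\log n$ is not lost.

**Credit.** Lemma 3 is the rank induction of [BS, §2], which we reprove in full. The idea of stopping one step before a bound is violated is used for trees in [BS, §5]. Alternating between slow and fast growth while fixing a finite amount of information goes back to Grigorchuk [G2]. Lemma 5 adapts the argument that finitely presented covers of these groups are large [GH, BGH].

Section 5 gives a short proof of the other principal theorem of [BS], on self-replicating groups. We do not treat the separate results of [BS] on strict types and on orbit growth itself.

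**Conventions.** Put $\Phi(U)=[U,U]U^p$ and $r(U)=\dim_{\mathbb F_p}U/\Phi(U)$. We write $K^{(k)}$ for a direct power and $\langle\!\langle S\rangle\!\rangle$ for a normal closure.

Let $H$ be a finitely generated $p$-group or pro-$p$ group. Its finite quotients are $p$-groups. Hence $H$ has the same numbers $s_n$ as its pro-$p$ completion, and every subgroup of finite index is reached from $H$ by repeatedly passing to a normal subgroup of index $p$. For $U\le H$ of finite index,
$$r(U)\le r(V)+r(U/V)\ \text{ if } V\trianglelefteq U,\qquad r(U)\le r(V)+\log|U:V|\ \text{ if } |U:V|<\infty. \tag{1}$$
Every subgroup of index at most $p^m$ is reached in $m$ steps, each passing to the kernel of a possibly trivial homomorphism to $C_p$. Therefore
$$\log s_{p^m}(H)\le\sum_{j=0}^{m-1}\max\{r(U):|H:U|\le p^j\}. \tag{2}$$

## 2. Interpolation

**Lemma 1.** *Let $E$ be a finitely generated $p$-group and $Z$ a normal subgroup of order $p$. Then $s_n(E)\le p\,s_n(E/Z)^2$ for all $n$.*

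*Proof.* The subgroup $Z$ is central, since $|\mathrm{Aut}\,Z|=p-1$. Put $s=s_n(E/Z)$. Exactly $s$ subgroups of index at most $n$ contain $Z$.

Any other subgroup $U$ of index at most $n$ is a complement to $Z$ in $UZ$, and $V=UZ/Z$ has index at most $n/p$ in $E/Z$. There are at most $s$ choices for $V$, and for each there are at most $|\mathrm{Hom}(V,Z)|$ complements. The kernel of a homomorphism $V\to Z$ has index at most $n$ in $E/Z$, and at most $p-1$ homomorphisms share a kernel. So $|\mathrm{Hom}(V,Z)|\le(p-1)s$, and $s_n(E)\le s+(p-1)s^2\le ps^2$. ∎

**Proposition 2.** *Let $\Gamma$ be a finitely generated $p$-group and $F:\mathbb N\to[1,\infty)$ a function. Call a normal subgroup $N$ of $\Gamma$* good *if $s_n(\Gamma/N)\le F(n)$ for all $n$. Suppose that $M$ is good, but that $\langle\!\langle S\rangle\!\rangle$ is not good for any finite $S\subseteq M$. Then there is a good $N\le M$ such that*
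$$p\,s_n(\Gamma/N)^2>F(n)\qquad\text{for infinitely many }n.$$

*Proof.* Say that a finite set $S\subseteq N$ *fixes $N$ up to $n$* if every subgroup of $\Gamma$ of index at most $n$ that contains $S$ also contains $N$. Any finite subset of $N$ can be enlarged to such a set: for each of the finitely many subgroups $U$ of index at most $n$ that do not contain $N$, add an element of $N\setminus U$. If $S$ fixes $N$ up to $n$, then
$$s_j(\Gamma/N')=s_j(\Gamma/N)\quad\text{for all } j\le n\text{ and all normal }N'\text{ with }S\subseteq N'\le N. \tag{3}$$

We construct good subgroups $N_0\ge N_1\ge\cdots$, integers $n_0<n_1<\cdots$ and finite sets $S_0\subseteq S_1\subseteq\cdots$ such that $S_i$ fixes $N_i$ up to $n_i$ and
$$p\,s_{n_i}(\Gamma/N_i)^2>F(n_i)\qquad(i\ge1). \tag{4}$$
Start with $N_0=M$, $n_0=1$ and $S_0=\emptyset$.

Suppose stage $i$ is complete. By hypothesis, $s_t(\Gamma/\langle\!\langle S_i\rangle\!\rangle)>F(t)$ for some $t$. Let $W$ be the intersection of the subgroups of index at most $t$ that contain $\langle\!\langle S_i\rangle\!\rangle$. Then $W$ is normal of finite index, it contains $S_i$, and $N_i\cap W$ is not good.

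Pull back a chief series of the finite $p$-group $\Gamma/W$ to $\Gamma$ and intersect it with $N_i$. This gives a chain of normal subgroups from $N_i$ down to $N_i\cap W$, all containing $S_i$, with steps of index $1$ or $p$. The first term is good and the last is not. So there are consecutive terms $N_{i+1}>N'$ with $N_{i+1}$ good and $N'$ not good.

Choose $n_{i+1}$ with $s_{n_{i+1}}(\Gamma/N')>F(n_{i+1})$. Since $N_i$ is good, (3) forces $n_{i+1}>n_i$. Lemma 1, with $E=\Gamma/N'$ and $Z=N_{i+1}/N'$, gives (4) for $i+1$. Finally, enlarge $S_i$ to a set $S_{i+1}$ that fixes $N_{i+1}$ up to $n_{i+1}$. This completes the construction.

The subgroup $N=\bigcap_iN_i$ contains every $S_i$. By (3), $s_n(\Gamma/N)=s_n(\Gamma/N_i)$ for $n\le n_i$. Hence $N$ is good, and (4) gives the lower bound. ∎

## 3. The group to which we apply it

Let $A=\langle a\rangle\cong C_p$. Let $B=\{1,b,c,d\}\cong C_2\times C_2$ if $p=2$, and $B=\langle b\rangle\cong C_p$ if $p$ is odd. Put $\Lambda=A*B$. Define a homomorphism $\psi:\Lambda\to\Lambda^{(p)}\rtimes A$, where $A$ permutes the coordinates cyclically, by $\psi(a)=a$ and
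$$\begin{aligned}
&\psi(b)=(a,c),\quad\psi(c)=(a,d),\quad\psi(d)=(1,b)&&\text{if }p=2,\\
&\psi(b)=(a,a^{-1},1,\dots,1,b)&&\text{if $p$ is odd.}
\end{aligned}$$
Thus every element of $\psi(B)$ has its last coordinate in $B$ and its other coordinates in $A$.

Iterating $\psi$ gives homomorphisms $\psi_j:\Lambda\to\Lambda^{(p^j)}\rtimes\mathrm{Sym}(p^j)$, with coordinates indexed by the vertices at level $j$ of the rooted $p$-ary tree $T$. The permutation parts define an action of $\Lambda$ on $T$. Both $A$ and $B$ act faithfully, already on level $3$.

The coordinate $w_v\in\Lambda$ of $\psi_j(w)$ at a vertex $v$ is the *section* of $w$ at $v$. We have $(w_u)_v=w_{uv}$. If $w$ fixes $v$, then it acts on the subtree below $v$ as $w_v$ acts on $T$.

Let $R$ be the kernel of the action on $T$. All sections of elements of $R$ lie in $R$. The residually finite group $G=\Lambda/R$ is the first Grigorchuk group if $p=2$, and the Gupta–Sidki group if $p$ is odd. We quote three standard facts about $G$, all of which are also used in [BS].

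* **(G1)** $G$ is an infinite $p$-group [G1, GS].
* **(G2)** $G$ has a subgroup $K$ of finite index that contains $K^{(p)}$, where the factors act on the $p$ subtrees below the first level.
* **(G3)** Every subgroup of finite index in $G$ contains the pointwise stabiliser of some level.

For (G2) and (G3), see [G3, Propositions 8 and 10] when $p=2$, and [Ga, Propositions 2.2 and 2.6] when $p$ is odd.

Now put
$$\Gamma=\Lambda/\Phi(R),\qquad M=R/\Phi(R).$$
Since $M$ is elementary abelian and $\Gamma/M=G$, the group $\Gamma$ is a $3$-generator $p$-group. We check the two hypotheses of Proposition 2.

### Imposing all of $M$ gives slow growth

**Lemma 3.** *Let $K$ be a finitely generated $p$-group or pro-$p$ group. Let $L\le\Phi(K)$ have index $p^\ell$ in $K$, with $L\cong K^{(k)}$. Take $h=\ell$; if $L$ is normal, one may instead take $h=\max\{r(Q):Q\le K/L\}$. Put $\kappa=(k-1)r(K)+h$. Then*
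$$r(U)\le\kappa m+r(K)\qquad\text{whenever }|K:U|=p^m.$$

*Proof.* We use induction on $m$, the case $m=0$ being trivial. If $m\ge1$, then $U$ lies in a normal subgroup of index $p$, and this subgroup contains $L$. So $V=U\cap L$ has index at most $p^{m-1}$ in $L$.

Intersect $V$ with the series $1\le K^{(1)}\le\dots\le K^{(k)}=L$. The $k$ factors are subgroups of $K$ of indices $p^{m_i}$, where $\sum m_i=\log|L:V|\le m-1$. By (1) and induction,
$$r(U)\le h+r(V)\le h+\kappa(m-1)+k\,r(K)=\kappa m+r(K).\qquad∎$$

**Corollary 4.** *There is $\lambda>0$ such that $s_n(G)\le n^{\lambda\log n}$ for all $n$.*

*Proof.* Iterating (G2) shows that $K$ contains $L_j=K^{(p^j)}$, with the factors acting below level $j$. This subgroup has finite index, because the stabiliser of level $j$ in $G$ embeds in $G^{(p^j)}$ by taking sections. By (G3), $L_j\le\Phi(K)$ for some $j$. If $|G:U|\le p^m$, then (1) and Lemma 3 give
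$$r(U)\le r(U\cap K)+\log|G:K|=O(m+1).$$
Now (2) gives $\log s_{p^m}(G)=O(m^2)$. ∎

### Imposing a finite subset of $M$ gives exponential growth

**Lemma 5.** *For every finite $S\subseteq M$ there is $\varepsilon>0$ such that $s_n(\Gamma/\langle\!\langle S\rangle\!\rangle)\ge p^{\varepsilon n}$ for all large $n$.*

*Proof.* **Step 1: the case $S=\emptyset$.** Let $P$ be the kernel of the action of $\Lambda$ on level $3$. It contains $R$, has finite index, and meets every conjugate of $A$ and $B$ trivially. So $P$ is free, by the Kurosh subgroup theorem. Its rank is at least $2$, because $|B|\ge3$ and so $A*B$ is not virtually cyclic.

The group $P/R$ is an infinite residually finite $p$-group. Hence for every $m$ there is a subgroup $U$ with $R\le U\le P$ and $|P:U|=p^m$. By Schreier's formula, $U$ is free of rank at least $p^m+1$. It therefore has at least $p^{p^m}$ normal subgroups of index $p$. All of them contain $\Phi(U)$, and hence $\Phi(R)$. Thus $s_n(\Gamma)\ge p^{p^m}$ whenever $n\ge|\Lambda:P|\,p^{m+1}$, which proves this case.

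**Step 2: if $w\in R$, then $\psi_j(w)=1$ for all large $j$.** We use induction on the number $m=|w|$ of letters from $B$ in the reduced form of $w\in A*B$. Since $w$ fixes the first level, it lies in the kernel of the projection $\Lambda\to A$. So
$$w=b_1^{a_1}\cdots b_m^{a_m},\qquad b_i\in B\setminus\{1\},\quad a_i\in A,\quad a_i\ne a_{i+1}.$$
If $m=0$, then $w=1$. The case $m=1$ is impossible, since $B$ acts faithfully.

Let $m\ge2$ and let $x$ be a vertex of the first level. The section of $b_i^{a_i}$ at $x$ lies in $B$ if $a_i$ is the unique element of $A$ that moves the last coordinate to $x$. Otherwise it lies in $A$. Since consecutive $a_i$ differ, $|w_x|\le\lceil m/2\rceil<m$. Also $w_x\in R$. So the induction hypothesis applies to each $w_x$, and the claim for $w$ follows.

**Step 3: the general case.** For a vertex $v$, let $\Lambda_v$ be its stabiliser, and let $\pi_v:\Lambda_v\to\Lambda$ be the homomorphism $w\mapsto w_v$. This map is onto. Indeed, for $v$ on the first level, conjugating $B$ by $A$ shows that the image contains all coordinates of all elements of $\psi(B)$, and these generate $\Lambda$. For deeper $v$, the map $\pi_v$ is a composite of such maps. Also $\pi_v(R)\le R$, and so $\pi_v(\Phi(R))\le\Phi(R)$.

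Lift $S$ to a finite subset of $R$, and let $X$ be its normal closure in $\Lambda$. By Step 2, $X\le\ker\psi_j$ for some $j$. For $v$ on level $j$, the map $\pi_v$ kills $X$, so it induces a surjection
$$\Lambda_v/X\Phi(R)\longrightarrow\Lambda/\Phi(R)=\Gamma.$$
Its domain has index at most $p^j$ in $\Lambda/X\Phi(R)=\Gamma/\langle\!\langle S\rangle\!\rangle$. Hence $s_{p^jn}(\Gamma/\langle\!\langle S\rangle\!\rangle)\ge s_n(\Gamma)$ for all $n$, and Step 1 finishes the proof. ∎

## 4. Proof of Theorem A

Replacing $F$ by a positive power does not affect the statement. By Corollary 4, and since $s_n(G)=1$ for $n<p$, we may therefore assume that $s_n(\Gamma/M)\le F(n)$ for all $n$. That is, $M$ is good.

Suppose that $\liminf(\log F(n))/n=0$. By Lemma 5, $\langle\!\langle S\rangle\!\rangle$ is not good for any finite $S\subseteq M$. Proposition 2 gives a normal subgroup $N$ such that
$$s_n(\Gamma/N)\le F(n)\ \text{ for all }n,\qquad s_n(\Gamma/N)>\sqrt{F(n)/p}\ \text{ for infinitely many }n.$$
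Since $F(n)\to\infty$, the group $\Gamma/N$ has type $F$.

Otherwise $\log F(n)$ lies between two positive multiples of $n$ for all $n\ge p$, and we take $N=1$. Schreier's bound $r(U)\le3|\Gamma:U|$ and (2) give $\log s_n(\Gamma)\le3n$. Together with Lemma 5 for $S=\emptyset$, this shows that $\Gamma$ has type $F$.

In either case, let $H$ be the quotient of $\Gamma/N$ by the intersection of its subgroups of finite index. Then $H$ is a $3$-generator residually finite $p$-group. The groups $\Gamma/N$, $H$ and the pro-$p$ completion of $H$ all have the same numbers $s_n$. ∎

## 5. Self-replicating groups

This section is not needed for Theorem A. It shows that [BS, Theorem 2] follows from Lemma 3 and one further inequality. That theorem concerns finitely generated self-replicating groups with the congruence subgroup property. Such a group $K$ has a subgroup $L$ as below, namely any principal congruence subgroup contained in $\Phi(K)$.

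**Theorem B** (Barnea and Schlage-Puchta). *Let $K,L,k,\ell,h$ be as in Lemma 3, with $k\ge2$ and $\ell\ge1$. Put $\rho(m)=\max\{r(U):|K:U|=p^m\}$. Then the limit $\alpha=\lim_{m\to\infty}\rho(m)/m$ exists, and*
$$\alpha=\sup_{m\ge0}\frac{\rho(m)}{m+\ell/(k-1)},\qquad\frac{(k-1)r(K)}{\ell}\le\alpha\le(k-1)r(K)+h.$$
*Moreover, $K$ has subgroup growth type $n^{\log n}$.*

*Proof.* Iterating $L\cong K^{(k)}$ gives subgroups of unbounded finite index, so every index $p^m$ occurs. Consider the subgroups $V\times U^{(k-1)}$ of $L$, where $|K:V|=p^n$ and $|K:U|=p^m$. Since $r$ is additive on direct products,
$$\rho\big(n+\ell+(k-1)m\big)\ge\rho(n)+(k-1)\rho(m).$$
Iterating this with $m$ fixed gives
$$\rho(n)\ge\left\lfloor\frac{n}{\ell+(k-1)m}\right\rfloor(k-1)\rho(m).$$
So $\liminf\rho(n)/n$ is at least the stated supremum. Clearly $\limsup\rho(n)/n$ is at most that supremum, and the formula for $\alpha$ follows. The term $m=0$ gives the lower bound on $\alpha$, and Lemma 3 gives the upper bound. In particular $0<\alpha<\infty$.

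By (2), $\log s_{p^m}(K)=O(m^2)$. For the lower bound, put $t=\lfloor\rho(m)/2\rfloor$, so that $t\sim\alpha m/2$. Some subgroup of index $p^m$ maps onto $\mathbb F_p^{2t}$. This space has at least $p^{t^2}$ subspaces of codimension $t$, namely the graphs of the linear maps $\mathbb F_p^t\to\mathbb F_p^t$. Hence $s_{p^{m+t}}(K)\ge p^{t^2}$, and $K$ has type $n^{\log n}$. ∎
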